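\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathsf{F}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\sset}{\mathsf{S}}
\newcommand{\px}{{x^+}}
\newcommand{\nx}{{x^-}}
\newcommand{\py}{{y^+}}
\newcommand{\ny}{{y^-}}

\title{A simpler construction of farthest-point Voronoi diagrams\\ among rectangular obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, Seo, Ahn, and Ahn showed that the geodesic $L_1$ farthest-point Voronoi diagram of $m$ sites among $n$ disjoint axis-aligned rectangles can be built in $O(nm+n\log n+m\log m)$ time and $O(nm)$ space, along with a structure for farthest-neighbor queries in $O(\log(n+m))$ time. We give a short, self-contained proof of both results, with no general position assumption. We write the geodesic distance as the maximum of four functions, each monotone on the whole plane. The construction then comes down to merging sorted lists and walking along staircases in a grid.
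\end{abstract}

\section{Introduction}
The farthest-point Voronoi diagram of a set of sites records which site is farthest from each point of a domain. It answers farthest-neighbor queries, and it locates the \emph{centers}, the points whose largest distance to a site is smallest. For $m$ sites in the Euclidean plane, it can be built in $O(m\log m)$ time~\cite{shamos}. For the geodesic distance in a simple $n$-gon, a line of work begun by Aronov et al.~\cite{aronov} led to the $O(n+m\log m)$-time algorithm of Wang~\cite{wang}.

Obstacles make the diagram larger. For polygonal obstacles with $k$ vertices in total, Bae and Chwa~\cite{bae} proved that its worst-case size is $\Theta(mk)$ and computed it in $O(mk\log^2(m+k)\log k)$ time.

More is known for $n$ disjoint axis-aligned rectangles under the $L_1$ metric, where every geodesic path is monotone along one of the axes~\cite{rezende,choi}. Ben-Moshe et al.~\cite{moshe} showed that the diagram has worst-case size $\Theta(nm)$. In $O(nm\log(n+m))$ time, they computed the centers and a structure with logarithmic query time. Kim et al.~\cite{kim} reduced the time to the optimal $O(nm+n\log n+m\log m)$ and constructed the diagram itself. They build one farthest-point map for each axis direction by a plane sweep, which relies on an ordering lemma for farthest sites and a geometric pruning procedure. They then trace six bisectors between the maps in every face of a vertical decomposition.

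\subparagraph*{Our Result.}
We give a simpler proof of the results of Kim et al.\ for queries (Theorem~\ref{thm:query}), for the explicit diagram (Theorem~\ref{thm:main}), and for the centers (Corollary~\ref{co:center}). It rests on two observations.

First, the sites can be kept sorted by distance at every obstacle corner, because the list at a corner is a merge of four lists that are already sorted. This replaces the ordering lemma, the pruning, and the case analysis of sweep events.

Second, the four maps can be defined on the whole plane, obstacles included, so that a vertical map and a horizontal map are separated by a \emph{single} staircase. A staircase meets only $O(k)$ cells of a $k\times k$ grid. We use this fact once on the grid of the obstacles and once on finer local grids. No bisector has to be traced, and two-dimensional bisectors need no special treatment.

Several ingredients come from earlier work. The monotone paths of Section~\ref{sec:paths} and the recurrence through the corners of the obstacle below a point go back to de Rezende et al.~\cite{rezende}; see also~\cite{choi,kim}. The plan of combining four directional maps is that of Kim et al., who also use the monotonicity of their differences along free segments. Computing an envelope of tent functions from sorted distances is the method of Kariv and Hakimi~\cite{kariv} for centers of networks, and the staircase walk is the folklore saddleback search. We prove everything we use, apart from two textbook tools stated in Section~\ref{sec:prelim}.

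\subparagraph*{Outline.}
Section~\ref{sec:maps} defines the four maps and shows that they determine the farthest sites. Section~\ref{sec:query} stores each map as $O(n)$ functions of one variable with $O(m)$ pieces each, which gives the query structure. Section~\ref{sec:fvd} cuts the free space into $O(n)$ rectangular zones, and each zone into $O(m)$ rectangular tiles. The diagram has constant size in each tile, and we glue the tiles together.

\section{Preliminaries}\label{sec:prelim}
The input consists of $n\ge1$ pairwise disjoint open axis-aligned rectangles, the \emph{obstacles}, and a set $\sset$ of $m$ sites in their complement $\F$. A point $p$ has coordinates $x(p)$ and $y(p)$, and $\|\cdot\|$ is the $L_1$ norm. As usual for this metric, paths are rectilinear. For $p,q\in\F$, let $d(p,q)$ be the length of a shortest path from $p$ to $q$ in $\F$, and let
\[
\Phi(p)=\max_{s\in\sset}d(p,s).
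\]
A site attaining this maximum is \emph{farthest} from $p$. We fix an axis-aligned box $\B$ whose interior contains the sites and the closures of the obstacles.

A \emph{farthest-point Voronoi diagram} is a polygonal subdivision of $\F$ in which every cell is labeled with a site farthest from all its points, and cells sharing an edge have different labels. It is unique unless two sites tie on a two-dimensional region. In that case either may serve as the label; Section~\ref{sec:remarks} shows how to impose a fixed priority. We output the diagram as a doubly connected edge list.

We use the following standard tools.
\begin{itemize}
\item \emph{Ray shooting}~\cite{sarnak}. Given $k$ disjoint horizontal segments, one can build in $O(k\log k)$ time a structure of size $O(k)$ that finds the first segment hit by a vertical ray in $O(\log k)$ time.
\item \emph{Vertical decomposition}~\cite{deberg}. Given $k$ interior-disjoint axis-aligned rectangles in a box, extend a vertical segment up and down from each corner until it is blocked. This cuts the rest of the box into $O(k)$ rectangular faces, which a plane sweep finds in $O(k\log k)$ time. Each horizontal side of a face lies on a single input rectangle or on the boundary of the box.
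\end{itemize}

\subsection{Four Monotone Paths from a Point}\label{sec:paths}
Start at a site $s$ and move upwards. Whenever the bottom side of an obstacle blocks the way, follow that side to its right end and then move upwards again. This gives an unbounded path in $\F$ along which neither coordinate decreases. Rotating the rule by multiples of $90^\circ$ gives one such monotone path for each quadrant at $s$. Let $\Pi(s)$ be the union of the four paths. By monotonicity, $d(z,s)=\|z-s\|$ for all $z\in\Pi(s)$.

\begin{lemma}\label{lem:paths}
For any point $p$ and site $s$, the following holds after a rotation of the plane by a multiple of $90^\circ$: $y(p)\ge y(s)$, and every path from $p$ to the horizontal line through $s$ meets $\Pi(s)$.
\end{lemma}
\begin{proof}
This is clear if $p\in\Pi(s)$, so suppose otherwise. The four paths form an increasing curve $\sigma$ and a decreasing curve $\sigma'$ through $s$, each splitting the plane into two open sides. Rotate so that $p$ lies on the upper left side of $\sigma$ and the upper right side of $\sigma'$. The former side misses the closed lower right quadrant at $s$, and the latter misses the closed lower left quadrant. Their intersection therefore lies strictly above the horizontal line through $s$. A path from $p$ to that line leaves the intersection, so it meets $\sigma$ or $\sigma'$.
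\end{proof}

\section{Farthest-point Maps}\label{sec:maps}
We define one map for each direction $\delta\in\{\py,\ny,\px,\nx\}$, starting with $\py$. A \emph{wall} is the top side of an obstacle without its two endpoints. We add one more wall, the \emph{ground}, which is a horizontal line at height $-\infty$. For any $p\in\mathbb{R}^2$, let $W(p)$ be the first wall met by the closed downward ray from $p$.

Since the obstacles are open and disjoint, an endpoint $c$ of a wall lies on no wall, so $W(c)$ is strictly lower than $c$. If $p\in\F$, the segment from $p$ down to $W(p)$ lies in $\F$. Also, $W(p)$ is constant along any vertical segment in $\F$.

For a site $s$ and any $p\in\mathbb{R}^2$, define recursively
\begin{equation}\label{eq:g}
g_s(p)=
\begin{cases}
|x(p)-x(s)| & \text{if } y(W(p))\le y(s),\\[2pt]
\min\limits_{c}\,\bigl\{|x(p)-x(c)|+g_s(c)\bigr\} & \text{otherwise,}
\end{cases}
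\end{equation}
where $c$ ranges over the two endpoints of $W(p)$. Informally, $p$ falls to the height of $s$, sliding off each wall it lands on, and then moves to $s$ ignoring the obstacles. The value $g_s(p)$ is the least horizontal travel of such a trip. Put
\[
D_\py(p,s)=y(p)-y(s)+g_s(p),\qquad \Phi_\py(p)=\max_{s\in\sset}D_\py(p,s).
\]
The \emph{farthest-point map} for $\py$ assigns to $p$ a site attaining $\Phi_\py(p)$. Unlike the maps in~\cite{kim}, it takes every site into account at every point of the plane. Walls, $D_\delta$, and $\Phi_\delta$ for the other directions are defined by rotation. For example, the walls for $\px$ are right sides of obstacles and are found by leftward rays.

\begin{lemma}\label{lem:g}
For every site $s$, the function $g_s$ is
\begin{enumerate}[(a)]
\item $1$-Lipschitz on every horizontal line,
\item nondecreasing upwards on every vertical line, and
\item constant on every vertical segment in $\F$.
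\end{enumerate}
\end{lemma}
\begin{proof}
The value $g_s(p)$ depends only on $x(p)$ and $W(p)$, which gives (c). Now move a horizontal line upwards, and let $\gamma(x)$ be the restriction of $g_s$ to it. Initially $\gamma(x)=|x-x(s)|$. The function changes only when the line reaches a wall higher than $s$. If that wall has $x$-range $(a,b)$, then $\gamma$ is replaced on $(a,b)$ by
\[
\min\{\gamma(a)+x-a,\ \gamma(b)+b-x\}.
\]
This is the largest $1$-Lipschitz function with the values $\gamma(a)$ and $\gamma(b)$ at the ends. So $\gamma$ stays $1$-Lipschitz and never decreases.
\end{proof}

\begin{lemma}\label{lem:max}
For every $p\in\F$ and every site $s$, we have $d(p,s)=\max_\delta D_\delta(p,s)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:g}(a) and (c), $D_\delta(\cdot,s)$ is $1$-Lipschitz on every axis-parallel segment in $\F$. Since $D_\delta(s,s)=0$, it follows that $D_\delta(p,s)\le d(p,s)$ for all $\delta$.

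For the converse, rotate as in Lemma~\ref{lem:paths} and build a path $\tau$ from $p$ as follows. While the wall below the current point is higher than $s$, drop to it and follow it to an endpoint attaining the minimum in~\eqref{eq:g}. Then drop to the point $q$ at the height of $s$. The path $\tau$ lies in $\F$, and its length satisfies $|\tau|+\|q-s\|=D_\py(p,s)$. By Lemma~\ref{lem:paths}, it contains a point $z\in\Pi(s)$. Hence
\[
d(p,s)\le|\tau[p,z]|+\|z-s\|\le|\tau[p,z]|+|\tau[z,q]|+\|q-s\|=D_\py(p,s).\qedhere
\]
\end{proof}

\begin{corollary}\label{co:max}
On $\F$ we have $\Phi=\max_\delta\Phi_\delta$. If $D_\delta(p,s)=\Phi(p)$, then $s$ is farthest from $p$.
\end{corollary}

The next lemma holds on the whole plane. This is what allows us to compare the maps without regard to the obstacles.

\begin{lemma}\label{lem:monotone}
The difference $\Phi_\py(p)-\Phi_\px(p)$ does not decrease when $p$ moves upwards or leftwards. The reflected statements hold for the other three pairs in $\{\py,\ny\}\times\{\px,\nx\}$.
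\end{lemma}
\begin{proof}
Move $p$ upwards by $h$. Every $D_\py(p,s)$ grows by at least $h$ by Lemma~\ref{lem:g}(b), and every $D_\px(p,s)$ grows by at most $h$ by the rotated form of Lemma~\ref{lem:g}(a). The same bounds hold for the maxima over $s$. Symmetrically, moving $p$ rightwards by $h$ increases $\Phi_\px$ by at least $h$ and $\Phi_\py$ by at most $h$.
\end{proof}

\section{Data Structure for Farthest-neighbor Queries}\label{sec:query}
We describe the structure for $\py$; the other three are obtained by rotation. Since $g_s(p)$ depends only on $x(p)$ and $W(p)$, each wall $W$ has a function $A_W$ on its $x$-range such that
\begin{equation}\label{eq:profile}
\Phi_\py(p)=y(p)+A_{W(p)}(x(p))\qquad\text{for all }p\in\mathbb{R}^2.
\end{equation}
We call $A_W$ the \emph{profile} of $W$. It is the upper envelope of the $m$ functions $g_s-y(s)$. Our structure consists of the profiles and a ray shooting structure on the walls.

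\subsection{Sorting the sites at the corners}
For an endpoint $c$ of a wall, let $L(c)$ be the list of all sites, sorted by the key $k_c(s)=g_s(c)-y(s)$ and stored with their keys.

\begin{lemma}\label{lem:lists}
All lists $L(c)$ can be computed in $O(nm+n\log n+m\log m)$ time.
\end{lemma}
\begin{proof}
Sort the sites once by $x(s)+y(s)$ and once by $x(s)-y(s)$. Process the endpoints $c$ from bottom to top. Find $W=W(c)$ by ray shooting, and let $\alpha$ and $\beta$ be its left and right endpoints, unless $W$ is the ground. By~\eqref{eq:g}, $k_c(s)$ is the smallest of the following values that apply to $s$:
\[
\begin{array}{ll}
k_\alpha(s)+x(c)-x(\alpha) & \text{if } y(s)<y(W),\\
k_\beta(s)+x(\beta)-x(c) & \text{if } y(s)<y(W),\\
x(c)-(x(s)+y(s)) & \text{if } y(s)\ge y(W)\text{ and }x(s)\le x(c),\\
(x(s)-y(s))-x(c) & \text{if } y(s)\ge y(W)\text{ and }x(s)>x(c).
\end{array}
\]
For each row, we get the values in increasing order by filtering $L(\alpha)$, $L(\beta)$, or one of the two initial lists. Merge these four lists and keep only the first occurrence of each site. This gives $L(c)$ in $O(m)$ time.
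\end{proof}

\subsection{Computing the profiles}
\begin{lemma}\label{lem:profile}
Each profile has $O(m)$ linear pieces. Given the lists $L(c)$, we can compute these pieces in order, each labeled with a site attaining it, in $O(m)$ time.
\end{lemma}
\begin{proof}
A site $s$ with $y(s)\ge y(W)$ contributes $|x-x(s)|-y(s)$ to $A_W$. The envelope of these functions is the maximum of two linear functions, which we find in $O(m)$ time. This settles the case of the ground.

If $W$ has left endpoint $\alpha$ and right endpoint $\beta$, every other site contributes a \emph{tent}
\[
T_s(x)=\min\{a_s+x,\ b_s-x\},\qquad a_s=k_\alpha(s)-x(\alpha),\quad b_s=k_\beta(s)+x(\beta).
\]
Use $L(\alpha)$ to scan these sites by nonincreasing $a_s$. Discard $s$ unless $b_s$ exceeds all earlier $b$-values, since otherwise $T_s$ is dominated by an earlier tent. Number the remaining tents so that $a_1\ge\dots\ge a_r$ and $b_1<\dots<b_r$. The numbers $\xi_j=(b_j-a_{j+1})/2$ increase with $j$; put $\xi_0=-\infty$ and $\xi_r=+\infty$. For $\xi_{j-1}\le x\le\xi_j$, we have
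\[
T_i(x)\le a_{j+1}+x\le T_j(x)\quad (i>j),\qquad
T_i(x)\le b_{j-1}-x\le T_j(x)\quad (i<j).
\]
So the envelope of the tents equals $T_j$ on $[\xi_{j-1},\xi_j]$. One more scan takes its maximum with the two linear functions.
\end{proof}

\subsection{Answering a query}
Given any $p\in\mathbb{R}^2$, we find $W(p)$ by ray shooting and locate $x(p)$ in its profile by binary search. By~\eqref{eq:profile}, this gives $\Phi_\py(p)$ and a site attaining it in $O(\log(n+m))$ time. If $p\in\F$, the largest of the answers for the four directions gives $\Phi(p)$ and a farthest site, by Corollary~\ref{co:max}. Together with Lemmas~\ref{lem:lists} and~\ref{lem:profile}, this proves our first theorem.

\begin{theorem}\label{thm:query}
Given $m$ sites among $n$ disjoint axis-aligned rectangles, $L_1$ farthest-neighbor queries can be answered in $O(\log(n+m))$ time after preprocessing that takes $O(nm+n\log n+m\log m)$ time and $O(nm)$ space.
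\end{theorem}

\section{Computing the Explicit Farthest-point Voronoi Diagram}\label{sec:fvd}
The maps for $\py$ and $\ny$ are made of vertical strips, and those for $\px$ and $\nx$ are made of horizontal strips. Overlaying them would cost too much, so we first find out where each pair is needed. A point $p\in\mathbb{R}^2$ has \emph{type $y$} if
\[
\max\{\Phi_\py(p),\Phi_\ny(p)\}\ge\max\{\Phi_\px(p),\Phi_\nx(p)\},
\]
and \emph{type $x$} otherwise. For now, assume that no two obstacles share a boundary segment. We remove this assumption in Section~\ref{sec:glue}.

\subsection{Separating the maps on a grid}
A \emph{grid} is given by sorted lists of vertical and horizontal lines. Its cells are the closed rectangles between consecutive lines. We never list all the cells of a grid.

\begin{lemma}\label{lem:mark}
In a grid of $k$ lines, we can mark $O(k)$ cells so that all points of any connected union of unmarked cells have the same type. This takes $O(k)$ time plus $O(k)$ evaluations of the functions $\Phi_\delta$ at grid vertices.
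\end{lemma}
\begin{proof}
Let the lines have coordinates $x_1<\dots<x_u$ and $y_1<\dots<y_v$. By Lemma~\ref{lem:monotone}, the set $P=\{p:\Phi_\py(p)\ge\Phi_\px(p)\}$ is closed under moving upwards or leftwards. Let $t_i$ be the least $j$ with $(x_i,y_j)\in P$, or $v+1$ if there is none. Then $t_1\le\dots\le t_u$. Scanning each vertical line upwards from where the previous scan stopped finds all $t_i$ with $O(k)$ evaluations.

Mark the cell $[x_i,x_{i+1}]\times[y_j,y_{j+1}]$ if $t_i-1\le j<t_{i+1}$. This marks at most $\sum_i(t_{i+1}-t_i+1)\le k$ cells. If $j\ge t_{i+1}$, the lower right corner of the cell is in $P$, so the whole cell is. If $j<t_i-1$, the upper left corner is not in $P$, so the cell misses $P$.

Do the same for the other three pairs in Lemma~\ref{lem:monotone}. On a cell that is never marked, each of the four comparisons has a constant outcome, and these outcomes determine the type. Since cells are closed, unmarked cells that touch have the same type.
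\end{proof}

\subsection{Partitioning the free space into zones}
A \emph{zone} is a closed rectangle $Z\subset\F$ with a set $\Delta$ of directions, either $\{\py,\ny\}$, $\{\px,\nx\}$, or all four, such that
\begin{enumerate}[(i)]
\item $\Phi=\max_{\delta\in\Delta}\Phi_\delta$ on $Z$, and
\item for each $\delta\in\Delta$, all interior points of $Z$ have the same wall for $\delta$.
\end{enumerate}
By Lemma~\ref{lem:g}(a) and (c), every $D_\delta(\cdot,s)$ is continuous on $Z$. So for each $\delta\in\Delta$, a single labeled profile describes $\Phi_\delta$ on all of $Z$, including its boundary.

\begin{lemma}\label{lem:zones}
Given the structure of Theorem~\ref{thm:query}, we can partition $\F\cap\B$ into $O(n)$ zones in $O(n\log(n+m))$ time.
\end{lemma}
\begin{proof}
Take the grid of lines through the sides of $\B$ and of the obstacles. Each cell is either \emph{free}, that is, contained in $\F$, or contained in the closure of an obstacle. In each direction, all interior points of a cell have the same wall. Apply Lemma~\ref{lem:mark}, evaluating $\Phi_\delta$ as in Section~\ref{sec:query}. Each marked free cell is a zone with all four directions.

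Next, compute the vertical decomposition of $\B$ with respect to the obstacles and the marked free cells. Each of its $O(n)$ faces is a connected union of unmarked cells, so it has one type, which we find by a query. The lower side of a face lies on the boundary of $\B$, on one obstacle, or on one marked free cell. Accordingly, the wall for $\py$ of all its interior points is the ground, the top side of that obstacle, or the wall of that cell. The same argument applies to the upper side and $\ny$. Thus each face of type $y$ is a zone with $\Delta=\{\py,\ny\}$, and we keep these faces.

Likewise, compute the horizontal decomposition and keep its faces of type $x$, with $\Delta=\{\px,\nx\}$. Every unmarked free cell lies in one face of each decomposition, and exactly one of these two faces is kept.
\end{proof}

\subsection{Partitioning a zone into tiles}
A \emph{tile} is a closed rectangle in $\F$ on which $\Phi$ is the maximum of at most four known linear functions, each equal there to $D_\delta(\cdot,s)$ for a known site $s$ and direction $\delta$.

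\begin{lemma}\label{lem:tiles}
Each zone $Z$ can be partitioned into $O(m)$ tiles in $O(m+\log n)$ time.
\end{lemma}
\begin{proof}
Find the profile for each $\delta\in\Delta$ by ray shooting. Form a grid on $Z$ from its sides, vertical lines at the breakpoints of the profiles for $\py$ and $\ny$, and horizontal lines at those for $\px$ and $\nx$. Only directions in $\Delta$ are used. The grid has $O(m)$ lines, which we obtain in sorted order by merging. If $\Delta=\{\py,\ny\}$, its columns are tiles. If $\Delta=\{\px,\nx\}$, its rows are tiles.

Suppose that $\Delta$ has all four directions. Then $\Phi_\py$ and $\Phi_\ny$ are linear on each column, and $\Phi_\px$ and $\Phi_\nx$ are linear on each row. We store these linear functions with the columns and rows, so that an evaluation at a grid vertex takes constant time. Apply Lemma~\ref{lem:mark} again. Each marked cell is a tile.

The marked cells cut the columns into $O(m)$ maximal runs of unmarked cells in total, which we find by radix sorting the marked cells by their indices. Each run has one type, read off at a corner. The runs of type $y$ are tiles, and we keep them. Likewise, we cut the rows into runs and keep those of type $x$. Every unmarked cell lies in exactly one run that is kept.
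\end{proof}

\subsection{Gluing the tiles}\label{sec:glue}
We now have $O(nm)$ tiles. To link them into a doubly connected edge list, we need the order of the tile corners along the sides of the tiles. The zones and obstacles partition $\B$ into $O(n)$ rectangles, which we link in $O(n\log n)$ time by sorting their corners. Within a zone, the tile corners are vertices of a grid of $O(m)$ lines, so radix sort orders them in $O(m)$ time. Along each of the $O(n)$ edges between zones, we merge the $O(m)$ corners from the two sides. The total time is $O(nm+n\log n)$.

In each tile, the linear functions define at most four convex polygons, on each of which one function is largest. We label each polygon with the site of that function. By Corollary~\ref{co:max}, this site is farthest from all points of the polygon. We insert the $O(1)$ new edges of a tile by walking around its boundary. Each edge borders at most two tiles, so these walks take $O(nm)$ time in total.

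For a point $p$ outside $\B$, let $\hat p$ be its nearest point in $\B$. Then $d(p,s)=\|p-\hat p\|+d(\hat p,s)$ for every site $s$. Indeed, ``$\le$'' is the triangle inequality, and projecting a path from $p$ to $s$ onto $\B$ keeps it in $\F$ and shortens it by at least $\|p-\hat p\|$. So $p$ and $\hat p$ have the same farthest sites. We therefore extend each edge on the boundary of $\B$ outwards to a half-strip, and each corner of $\B$ to a quadrant, keeping the labels.

Finally, we merge adjacent polygons with equal labels by a graph search and delete the edges between them. This takes $O(nm)$ time and leaves the diagram.

If obstacles share boundary segments, the zones cover all of $\F\cap\B$ except possibly these segments. There are $O(n)$ of them, since they end at obstacle corners. In each direction, all interior points of such a segment have the same wall. Along the segment, $\Phi$ is therefore the maximum of four known functions with $O(m)$ linear pieces each. We subdivide and label the segment by merging these functions in $O(m)$ time.

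Since $n\log(n+m)=O(n\log n+nm)$, all steps fit within the bounds of Theorem~\ref{thm:query}.

\begin{theorem}\label{thm:main}
The geodesic $L_1$ farthest-point Voronoi diagram of $m$ sites among $n$ disjoint axis-aligned rectangles can be constructed in $O(nm+n\log n+m\log m)$ time and $O(nm)$ space.
\end{theorem}

No point outside $\B$ is a center. Before the final merge, $\F\cap\B$ consists of $O(nm)$ convex polygons and segments, on each of which $\Phi$ is a known linear function. We minimize $\Phi$ over their vertices. In each piece, the centers form the convex hull of the vertices that attain this minimum.

\begin{corollary}\label{co:center}
The set of $L_1$ geodesic centers of the sites can be found within the same time and space bounds.
\end{corollary}

\section{Concluding Remarks}\label{sec:remarks}
The proof never uses a geometric relation between two sites. We may thus add a weight $w(s)$ to $d(\cdot,s)$, to each $D_\delta(\cdot,s)$, and to the keys of $s$, including those of the two initial sorts. Both theorems then hold for additively weighted sites. In particular, giving the $i$th site the weight $i\varepsilon$, for a symbolic infinitesimal $\varepsilon>0$, resolves all two-dimensional ties in favor of the larger index.

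The shape of the obstacles matters in Lemmas~\ref{lem:paths}--\ref{lem:max}, which reduce the geodesic distance to four monotone functions. It would be interesting to know whether other classes of obstacles admit such a formula.

\end{document}
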